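# Short proofs of the growth and survival theorems for reinforced Galton–Watson processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertoin and Mallein proved two main theorems on the large-time behaviour of reinforced Galton–Watson processes: a limit theorem for the population size and a sufficient condition for survival. We give short elementary proofs of both. The survival theorem follows from a variance bound and the law of large numbers. The limit theorem follows from the same bound and the asymptotics of the mean. These asymptotics were previously obtained by singularity analysis, and we prove them by a positivity argument. As a complement, we give a necessary and sufficient condition for survival.

## 1. Introduction

Fix $q\in(0,1)$ and a probability $\nu$ on $\{0,\dots,K\}$, where $K\ge2$ and $\nu(K)>0$. Put
$$S=\{k\ge1:\nu(k)>0\},\qquad p_k=(1-q)\nu(k).$$

For $\ell\in S$, the reinforced Galton–Watson process starts under $\mathbb P_\ell$ from one ancestor with $\ell$ children. In each later generation, individuals reproduce independently given the past. With probability $q$, an individual has as many children as a uniformly chosen one of its forebears. Otherwise its number of children is a fresh sample from $\nu$.

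Let $Z(n)$ be the size of generation $n$. The process *survives* if $Z(n)\ge1$ for all $n$. Let $Z_*(n)$ count the individuals of generation $n$ all of whose forebears had $K$ children. Define
$$\Pi(x)=\prod_{k\in S}(1-kx)^{p_k/q},\qquad m=\frac{q}{\int_0^{1/K}\Pi(x)\,dx},\qquad m_*=K(q+p_K).$$

The two main results of Bertoin and Mallein [2] are the following.

**Theorem A (growth).** *Under $\mathbb P_K$:*

*(i) If $m_*\le1$, then $m^{-n}Z(n)\to0$ in probability.*

*(ii) If $m_*>1$, then $m^{-n}Z(n)$ and $m_*^{-n}Z_*(n)$ converge in $L^1$ to the same limit $W_*$. The events $\{W_*=0\}$ and $\{\exists n\ge1:Z_*(n)=0\}$ coincide a.s.*

**Theorem B (survival).** *If $qK<1$ and $\sum_{k\in S}kp_k/(1-qk)>1$, then the process survives with positive $\mathbb P_\ell$-probability for every $\ell\in S$.*

### Previous proofs

The proof of Theorem A in [2] rests on the asymptotics of $\mathbb E_\ell Z(n)$ from [1]. Those are obtained through a multitype Yule process, a transport equation and singularity analysis. The argument in [2] then adds a monotone coupling and three moment lemmas.

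The proof of Theorem B in [2] uses a change of measure and a spinal decomposition. It represents the spine as a generalized Pólya urn, diagonalizes the replacement matrix, and applies the urn limit theorem of Athreya–Karlin and Janson. A more general sufficient condition for survival is derived in [3, Section 5], within a large-deviation study of offspring frequencies along lineages. I know of no other proofs of these theorems.

### What is new

* **Theorem B** is proved in Section 3 using an $L^2$-bounded martingale built from an i.i.d. sequence. The proof needs no spinal decomposition, urn or eigenvalue.
* **The mean asymptotics** are proved from scratch in Section 4. The key observation is that $m^{-n}\mathbb E_KZ(n)$ is *nondecreasing* in $n$, which makes singularity analysis unnecessary.
* **Theorem A** then takes a few lines (Section 5), and we obtain convergence in $L^2$ in part (ii).

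No result of [1, 2, 3] is assumed. Besides calculus, the strong law of large numbers and $L^2$ martingale convergence, we use only the following classical facts [4, Chapter I].

> **(GW)** Consider a Galton–Watson process whose offspring number is bounded and not a.s. equal to $1$, with mean $\lambda$. If $\lambda\le1$, it dies out a.s. If $\lambda>1$, its $n$-th generation size divided by $\lambda^n$ converges in $L^2$, and the limit a.s. vanishes exactly on extinction.

The proofs of Theorems A and B end with Section 5. Section 6 is a complement. It determines the exact survival threshold and confirms the conjecture of [1] that almost sure extinction is possible when $m>1$.

## 2. A variance bound

The *word* of an individual $u$ of generation $n\ge1$ is the list $w(u)\in S^n$ of the offspring numbers of its forebears, starting with the ancestor. All words are nonempty. We write $|w|$ for the length of $w$ and $\rho_w(k)$ for the proportion of its letters equal to $k$.

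An individual with word $w$ has $k\in S$ children with probability $p_k+q\rho_w(k)$, and they all have word $wk$. For a function $h$ on words, set
$$a(w,k)=k\big(p_k+q\rho_w(k)\big),\qquad Ah(w)=\sum_{k\in S}a(w,k)h(wk).$$
Let $Z_n[h]$ be the sum of $h(w(u))$ over the individuals $u$ of generation $n$. Let $\mathcal F_n$ be generated by the family tree up to generation $n$.

**Lemma 1.** *Under every $\mathbb P_\ell$ and for $n\ge1$,*
$$\mathbb E\big(Z_{n+1}[h]\mid\mathcal F_n\big)=Z_n[Ah],\qquad \mathbb E\big(Z_{n+1}[h]-Z_n[Ah]\big)^2\le K\,\mathbb EZ_{n+1}[h^2].$$

*Proof.* An individual of generation $n$ with word $w$ and $N$ children contributes $Nh(wN)$ to $Z_{n+1}[h]$, read as $0$ if $N=0$. Given $\mathcal F_n$, these contributions are independent. Each has mean $Ah(w)$, and its variance is at most the mean of $N^2h(wN)^2\le KNh(wN)^2$. Sum over generation $n$. ∎

Define $\mu>0$ on words by $\mu(k)=k$ for $k\in S$ and $\mu(wk)=\mu(w)a(w,k)$. By Lemma 1, if $w$ begins with $\ell$, then $\mu(w)$ is the $\mathbb P_\ell$-expected number of individuals with word $w$.

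## 3. Proof of Theorem B

Let $\xi=\xi_1\xi_2\cdots$ be an auxiliary random infinite word with $\xi_1=\ell$ and law $Q$. Write $Q(w)$ for the probability that $\xi$ begins with $w$, and put
$$\xi_{[n]}=\xi_1\cdots\xi_n,\qquad R_n=\frac{\mu(\xi_{[n]})}{Q(\xi_{[n]})}.$$
The next lemma is a form of Lyons's weighted second moment method [6].

**Lemma 2.** *If $\sum_n1/R_n<\infty$ $Q$-a.s., then the process survives with positive $\mathbb P_\ell$-probability.*

*Proof.* Choose $C<\infty$ such that $B=\{\sum_n1/R_n\le C\}$ has $Q(B)>0$. Let $Q_B(w)$ be the probability that $B$ occurs and $\xi$ begins with $w$. Put $h=Q_B/\mu$.

Since $\sum_kQ_B(wk)=Q_B(w)$, we have $Ah=h$. So $Z_n[h]$ is a martingale with mean $Z_1[h]=Q(B)$. Moreover,
$$\sum_{n\ge1}\mathbb E_\ell Z_n[h^2]=\sum_w\frac{Q_B(w)^2}{\mu(w)}\le\sum_wQ_B(w)\frac{Q(w)}{\mu(w)}=E_Q\Big[\mathbf 1_B\sum_n\frac1{R_n}\Big]\le C.$$
By Lemma 1, the martingale is bounded in $L^2$, so its limit has mean $Q(B)>0$. The limit vanishes on extinction. ∎

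*Proof of Theorem B.* Let $v$ be the probability vector on $S$ proportional to $kp_k/(1-qk)$. The hypothesis gives $v_k<kp_k/(1-qk)$, that is,
$$k(p_k+qv_k)>v_k\qquad(k\in S).$$
Take $\xi_2,\xi_3,\dots$ i.i.d. with law $v$. By the law of large numbers, $\rho_{\xi_{[n]}}\to v$ a.s. Hence, a.s.,
$$\liminf_n\frac{R_{n+1}}{R_n}=\liminf_n\frac{a(\xi_{[n]},\xi_{n+1})}{v_{\xi_{n+1}}}\ge\min_{k\in S}\frac{k(p_k+qv_k)}{v_k}>1.$$
The ratio test and Lemma 2 finish the proof. ∎

## 4. The mean population size

Put $\theta=m/m_*$ and $f_n(w)=m^{-n}A^n\mathbf 1(w)$. Thus $m^nf_n(w)$ is the mean number of descendants, $n$ generations later, of an individual with word $w$.

**Proposition 3.** *We have $0\le f_n(w)\le\theta^{|w|}$ for all $n\ge0$. As $n\to\infty$, $f_n(w)$ tends to $\theta^{|w|}$ if $w=K\cdots K$, and to $0$ otherwise.*

Up to a change of variable, the functions $g_k$ below are those found in [1, Section 4]. We identify them by direct differentiation. The use of their products follows the analytic approach to urns in [5].

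*Proof.* Call a function on $[0,1)$ a *positive series* if it is the sum there of a power series with nonnegative coefficients. Its value at $1$ means the sum of its coefficients, which is also its limit at $1$.

Define an increasing bijection $x:[0,1]\to[0,1/K]$ by
$$\int_0^{x(z)}\Pi(t)\,dt=\frac{qz}{m}.$$
On $[0,1)$ we have $x'=F(x)$, where $F=q/(m\Pi)$. The function $F$ and all its derivatives are nonnegative on $[0,1/K)$. By induction, all derivatives of $x$ are nonnegative.

It follows that $x$ is a positive series. This is Bernstein's classical observation: for $0\le z<y<1$, the Taylor remainder $r_n(z)=\frac{z^{n+1}}{n!}\int_0^1(1-s)^nx^{(n+1)}(sz)\,ds$ satisfies
$$0\le r_n(z)\le(z/y)^{n+1}r_n(y)\le(z/y)^{n+1}x(y)\longrightarrow0.$$

By the binomial expansion, the functions
$$g_k=\frac1{(1-kx)\,\Pi(x)},\qquad \varphi_k=1-\frac{g_k}{g_K}=\frac{(K-k)x}{1-kx}\qquad(k\in S)$$
are also positive series in $z$. Note that $\varphi_K=0$ and that $\varphi_k(1)=1$ for $k<K$.

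**Step 1: generating functions.** Logarithmic differentiation gives
$$m\,\frac{g_j'}{g_j}=qj\,g_j+\sum_{k\in S}kp_k\,g_k.\tag{1}$$
For $w=w_1\cdots w_d$, put $G_w=g_{w_1}\cdots g_{w_d}$. Summing (1) over the letters of $w$ yields
$$G_w'=\frac dm\sum_{k\in S}a(w,k)\,G_{wk},\qquad G_w(0)=1.$$
By induction on $n$, for all words at once, $G_w^{(n)}(0)=d(d+1)\cdots(d+n-1)f_n(w)$.

For $d=1$, this says that $g_k(z)=\sum_nf_n(k)z^n$. For general $d$, taking the coefficient of $z^n$ in $G_w$ gives
$$f_n(w)=\binom{n+d-1}{n}^{-1}\sum_{\substack{n_1,\dots,n_d\ge0\\ n_1+\dots+n_d=n}}f_{n_1}(w_1)\cdots f_{n_d}(w_d).\tag{2}$$
The right side is an average over the tuples $(n_1,\dots,n_d)$. For fixed $d$ and $N$, the proportion of tuples with some $n_i\le N$ is $O(1/n)$. It therefore suffices to prove the proposition for one-letter words.

**Step 2: the letter $K$.** Put $c=qK+\sum_kkp_k$ and $\varphi=\sum_kkp_k\varphi_k$. Then $\varphi$ is a positive series and $c-\varphi(1)=m_*>0$.

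Equation (1) with $j=K$, divided by $g_K$, reads $-(m/g_K)'=c-\varphi$. Since $1/g_K(z)\to0$ as $z\uparrow1$, integrating from $z$ to $1$ gives
$$\frac m{g_K(z)}=(1-z)\big(c-\psi(z)\big),\qquad\text{where}\quad\psi(z)=\frac1{1-z}\int_z^1\varphi(s)\,ds.$$
The map $\varphi\mapsto\psi$ sends $z^i$ to $(1+z+\dots+z^i)/(i+1)$. So $\psi$ is a positive series with $\psi(1)=\varphi(1)<c$. Consequently
$$(1-z)\,g_K(z)=\frac m{c-\psi(z)}=\frac mc\sum_{i\ge0}\Big(\frac{\psi(z)}c\Big)^i$$
is a positive series, and its coefficients sum to $m/m_*=\theta$. The partial sums of these coefficients are the numbers $f_n(K)$. Hence $f_n(K)\uparrow\theta$.

**Step 3: the letters $k<K$.** The coefficients $\varphi_{k,i}$ of $\varphi_k$ are nonnegative and sum to $1$. From $g_k=g_K-\varphi_kg_K$ we get
$$f_n(k)=f_n(K)-\sum_{i=0}^n\varphi_{k,i}\,f_{n-i}(K).$$
This is at most $\theta$, and it tends to $\theta-\theta=0$ by dominated convergence. ∎

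Since $\mathbb E_\ell Z(n)=\ell m^{n-1}f_{n-1}(\ell)$, we have shown that $m^{-n}\mathbb E_KZ(n)\uparrow1/(q+p_K)$ and that $m^{-n}\mathbb E_\ell Z(n)\to0$ for $\ell<K$. These are the estimates that [2] imports from [1].

## 5. Proof of Theorem A

Work under $\mathbb P_K$. Put $X_n=m^{-n}Z(n)$ and $W_n=m_*^{-n}Z_*(n)$. From generation $1$ on, $Z_*$ is a Galton–Watson process with offspring numbers in $\{0,K\}$ and mean $m_*$, so (GW) applies to it.

For $|w|\le n$, let $h_n(w)=m^{-|w|}f_{n-|w|}(w)$. Then $Ah_n(w)=h_n(w)$ for $|w|<n$, so Lemma 1 gives
$$Y_{n,j}:=\mathbb E(X_n\mid\mathcal F_j)=Z_j[h_n]\qquad(1\le j\le n).$$
Proposition 3 gives $0\le h_n(w)\le m_*^{-|w|}$ and, for each fixed $j$,
$$0\le Y_{n,j}\le(K/m_*)^j,\qquad Y_{n,j}\to W_j\quad\text{pointwise as }n\to\infty.\tag{3}$$

**(i)** Let $m_*\le1$ and $\varepsilon>0$. By Markov's inequality,
$$\mathbb P(X_n>\varepsilon)\le\mathbb P(W_j>0)+\varepsilon^{-1}\,\mathbb E\big(Y_{n,j}\mathbf 1_{\{W_j=0\}}\big).$$
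The last term tends to $0$ as $n\to\infty$, by (3). The first term on the right tends to $0$ as $j\to\infty$, by (GW).

**(ii)** Let $m_*>1$. Orthogonality of martingale increments and Lemma 1 give
$$\mathbb E(X_n-Y_{n,j})^2\le K\sum_{i=j+1}^n\mathbb EZ_i[h_n^2]\le K\sum_{i=j+1}^nm_*^{-i}\,\mathbb EY_{n,i}\le\frac{K^2}{m_*}\sum_{i>j}m_*^{-i}=:\varepsilon_j^2,$$
where we used $\mathbb EY_{n,i}=\mathbb EY_{n,1}\le K/m_*$. By (3), $\limsup_n\|X_n-W_j\|_2\le\varepsilon_j$.

As $j\to\infty$, we have $\varepsilon_j\to0$, and $W_j$ converges in $L^2$ to a limit $W_*$ by (GW). Hence $X_n\to W_*$ in $L^2$, and so in $L^1$. The description of $\{W_*=0\}$ is part of (GW). ∎

## 6. Complement: the exact survival threshold

For $k\in S$, $0<s\le1$, and probability vectors $v$ on $S$, define
$$L_k(s)=\log\frac{k(p_k+qs)}s,\qquad J(v)=\sum_{k:\,v_k>0}v_kL_k(v_k),\qquad J_*=\max_vJ(v).$$
Thus $J(v)$ is $\sum_kv_k\log k$ minus the entropy of $v$ relative to $qv+(1-q)\nu$. If $S=\{K\}$, then $Z=Z_*$ is an ordinary Galton–Watson process, so we exclude this case.

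**Theorem C.** *Let $|S|\ge2$ and $\ell\in S$. The process survives with positive $\mathbb P_\ell$-probability if and only if $J_*\ge0$.*

Entropy conditions of this kind were introduced for this model in [3], and I claim no novelty for the sufficiency of $J_*>0$. To my knowledge, the converse and the survival at $J_*=0$ are new, although I have not consulted the full text of the recent related preprint [7].

### Survival when $J_*\ge0$

Let $v$ maximize $J$. The derivative of $sL_k(s)$ is $L_k(s)+qs/(p_k+qs)-1$, which tends to $+\infty$ as $s\downarrow0$. So all $v_k$ are positive. Put $b_k=qv_k/(p_k+qv_k)$. The first-order condition says that
$$L_k(v_k)+b_k=\log(kq/b_k)+b_k$$
does not depend on $k$. In particular, the $b_k$ are not all equal. We can therefore choose $e\in\mathbb R^S$ with
$$\sum_ke_k=0,\qquad|e_k|\le v_k/2,\qquad\beta:=\sum_ke_kb_k>0.$$
The first-order condition then gives $\sum_ke_kL_k(v_k)=-\beta$.

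Let the letters $\xi_{n+1}$, $n\ge1$, be independent with laws $v+n^{-1/3}e$. Since $\sum n^{-4/3}<\infty$, Kolmogorov's strong law shows that partial sums of independent, centred, uniformly bounded variables are a.s. $o(n^{2/3})$. Hence, a.s.,
$$\rho_{\xi_{[n]}}=v+\tfrac32n^{-1/3}e+o(n^{-1/3}).$$
With $k=\xi_{n+1}$, Taylor expansion now gives
$$\log\frac{R_{n+1}}{R_n}=\log\frac{a(\xi_{[n]},k)}{v_k+n^{-1/3}e_k}=T_n+o(n^{-1/3}),$$
where
$$T_n=L_k(v_k)+n^{-1/3}\frac{e_k}{v_k}\Big(\frac32b_k-1\Big).$$
The $T_n$ are independent and uniformly bounded, and
$$E_QT_n=J_*+\big(-\beta+\tfrac32\beta\big)n^{-1/3}+O(n^{-2/3}).$$
The same strong law yields $\log R_n=nJ_*+\frac34\beta n^{2/3}+o(n^{2/3})$ a.s. So Lemma 2 applies. ∎

### Extinction when $J_*<0$

We use a first moment bound on a cutset, as in [6]. Put $D=|S|$. Define a law $Q$ on infinite words beginning with $\ell$ by
$$\frac{Q(wk)}{Q(w)}=\frac{n\rho_w(k)+1}{n+D}=\frac{n+1}{n+D}\,\rho_{wk}(k),\qquad n=|w|.$$
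We claim that $\inf_nR_n=0$ along *every* such word $\xi$.

Write $\rho_n=\rho_{\xi_{[n]}}$ and $k=\xi_{n+1}$. Since $\rho_n(k)\le\rho_{n+1}(k)$,
$$\log(R_{n+1}/R_n)\le L_k(\rho_{n+1}(k))+D/n.\tag{4}$$

The function $\Lambda(v)=\sum_j\int_0^{v_j}L_j(s)\,ds$ is bounded on probability vectors. Each $L_j$ is decreasing, so $\int_s^tL_j\ge(t-s)L_j(t)$ for all $s\in[0,1]$ and $t\in(0,1]$. Apply this with $s=\rho_n(j)$ and $t=\rho_{n+1}(j)$, for each letter $j$ occurring in $\xi_{[n+1]}$. Since $n(\rho_{n+1}-\rho_n)=\delta_k-\rho_{n+1}$, we obtain
$$n\big(\Lambda(\rho_{n+1})-\Lambda(\rho_n)\big)\ge L_k(\rho_{n+1}(k))-J(\rho_{n+1}).\tag{5}$$
Together, (4) and (5) give
$$\frac1n\log\frac{R_{n+1}}{R_n}\le\Lambda(\rho_{n+1})-\Lambda(\rho_n)+\frac{J_*}n+\frac D{n^2}.$$

The partial sums of the right side tend to $-\infty$. Suppose that $R_n\ge\varepsilon>0$ for all $n$, and put $y_n=\log(R_n/\varepsilon)\ge0$. The left side is then at least $y_{n+1}/(n+1)-y_n/n$, so its partial sums are at least $-y_1$. This contradiction proves the claim.

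Fix $\varepsilon>0$. Let $\Gamma$ be the set of words $w$ beginning with $\ell$ that satisfy $\mu(w)\le\varepsilon Q(w)$ and have no proper prefix with this property. On survival there is an infinite line of descent, by König's lemma. By the claim, some individual on it has its word in $\Gamma$. No word of $\Gamma$ is a prefix of another, so
$$\mathbb P_\ell(\text{survival})\le\sum_{w\in\Gamma}\mu(w)\le\varepsilon\sum_{w\in\Gamma}Q(w)\le\varepsilon.$$
Let $\varepsilon\downarrow0$. ∎

**Corollary (conjectured in [1]).** *There exist $\nu$ and $q$ for which $m>1$ and yet the process dies out a.s.*

*Proof.* First, $m\le1$ forces extinction under $\mathbb P_K$. Indeed, $1=f_0(K)\le\theta$ gives $m_*\le m\le1$, so $\mathbb P_K(Z(n)\ge1)\le\mathbb P_K(X_n\ge1)\to0$ by Theorem A(i).

Now take $q=1/4$ and $\nu=(1-s)\delta_0+\frac s2(\delta_1+\delta_2)$, with $0<s\le1$. Both $m$ and $J_*$ are continuous in $s$, and $J_*$ is strictly increasing. As $s\downarrow0$, $J_*\to-\log2$. At $s=1$, $J_*\ge J(\frac12,\frac12)=\frac12\log2$. So $J_*=0$ at some $s_0\in(0,1)$.

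By Theorem C, the process can survive at $s_0$, and hence $m>1$ there. For $s$ slightly below $s_0$, we have both $m>1$ and $J_*<0$. Theorem C then gives almost sure extinction. ∎
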